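# Quantization of integrable systems with arbitrary non-degenerate singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton computed the cohomology of the sheaf of leafwise flat sections of a prequantum line bundle for Lagrangian fibrations with elliptic singularities. We extend his theorem to all non-degenerate singularities, in all dimensions, with no genericity or product assumption on the singular fibres. The cohomology is concentrated in the middle degree. It is carried by the regular Bohr–Sommerfeld leaves, including the non-compact ones inside singular fibres.

## 1. Introduction

Let $(M,\omega)$ be a symplectic $2n$-manifold. Let $L$ be a Hermitian line bundle with a unitary connection, locally $\nabla=d-i\lambda$ with $d\lambda=\omega$. We use the convention $\iota_{X_f}\omega=-df$.

A *non-degenerate Lagrangian fibration* is a proper continuous surjection $\pi:M\to B$ onto a locally compact Hausdorff space with the following property. Locally over $B$, the fibres of $\pi$ are the connected components of the level sets of a smooth integrable system $F=(F_1,\dots,F_n)$ whose critical points are all non-degenerate. Such critical points are products of regular, elliptic, hyperbolic and focus-focus blocks (§2). Examples are Hamilton's locally toric fibrations, almost toric fibrations, and all non-degenerate integrable systems on compact manifolds.

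Let $\mathcal J$ be the sheaf of smooth sections $s$ of $L$ with $\nabla_{X_{F_i}}s=0$ for all $i$. The quantization of $M$ is $H^*(M;\mathcal J)$.

### Previous results

- Śniatycki [Sn] treated fibrations without singularities. Only $H^n$ can be non-zero, and it has one copy of $\mathbb C$ for each Bohr–Sommerfeld fibre.
- Hamilton [H] allowed elliptic singularities on compact $M$. The answer is the same, with singular fibres omitted. Solha [So] gave another proof, which covers non-compact $M$, and a partial result on focus-focus fibres.
- Hamilton and Miranda [HM] treated compact surfaces. Each hyperbolic point contributes two spaces of formal power series. They left the general case of singularities of mixed types open.
- Miranda, Presas and Solha [MPS] treated focus-focus fibres in dimension four. They describe their result as completing the problem for four-manifolds without hyperbolic-hyperbolic fibres.

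There are also a Künneth formula for products [MP] and local Poincaré lemmas [MS]. Mir and Miranda [MM] modify the definition at singular fibres in order to obtain finite-dimensional spaces, so they compute a different object. I know of no computation of $H^*(M;\mathcal J)$ for general non-degenerate systems, even in dimension four.

### New results

A *regular leaf* is an $n$-dimensional orbit $\ell$ of the flows of the $F_i$. Equivalently, it is a component of the set where a fibre is an $n$-manifold. We have $\ell\cong\mathbb T^{n-d}\times\mathbb R^d$ for some $d=d(\ell)$. We call $\ell$ *Bohr–Sommerfeld* if $L|_\ell$ has trivial holonomy.

Let $BS(b)$ be the set of Bohr–Sommerfeld regular leaves in $\pi^{-1}(b)$. Let $\mathcal E_d$ be the ring of germs at $0$ of smooth functions $\mathbb R^d\to\mathbb C$.

**Theorem A.** *Let $\pi$ be a non-degenerate Lagrangian fibration, and put $Q_b=H^n(\pi^{-1}(b);\mathcal J)$.*

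1. *Each $BS(b)$ is finite, and $B_{BS}=\{b:BS(b)\ne\emptyset\}$ is closed and discrete.*
2. *$H^k(M;\mathcal J)=0$ for $k\neq n$, and $H^n(M;\mathcal J)\cong\prod_{b\in B_{BS}}Q_b$.*
3. *For every $b$ there are surjections*
$$\bigoplus_{\ell\in BS(b)}\mathcal E_{d(\ell)}\longrightarrow Q_b\longrightarrow\bigoplus_{\ell\in BS(b)}\mathbb C[[t_1,\dots,t_{d(\ell)}]]$$
*whose composite is Taylor expansion.*
4. *The first map is bijective if no point of the fibre has a hyperbolic block. The second is bijective if no point of the fibre has a focus-focus block.*

The maps are linear over germs of functions of $F$. For fibres having both kinds of block, Theorem 6.1 determines the module $Q_b$ up to extensions, by giving a finite filtration with explicit quotients.

**Corollary B.** *Let $M$ be compact.*

1. *The quantization is finite-dimensional if and only if every Bohr–Sommerfeld regular leaf is compact. Its dimension is then the number of non-singular Bohr–Sommerfeld fibres.*
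2. *If some rank-zero point has no elliptic block, the quantization is infinite-dimensional for every $(L,\nabla)$.*
3. *A fibre containing exactly $s\ge1$ purely hyperbolic rank-zero points contributes $\mathbb C[[t_1,\dots,t_n]]^{2^ns}$.*
4. *For $n=2$, a focus-focus fibre with $s$ nodes contributes $\mathcal E_1^{\,s}$.*

In the locally toric case all regular leaves are compact, so we recover Hamilton's theorem. For $n=1$ we recover [HM].

Part 4 differs from the statement in the arXiv version of [MPS]. There a one-node fibre contributes $C^\infty(\mathbb R;\mathbb C)$ or $0$, according to whether it is Bohr–Sommerfeld. We find a space of germs, and the contribution of a compact focus-focus fibre is never zero. This case can be checked directly. The sheaf $\mathcal J$ has zero stalk at the node. On the remaining cylinder it is a local system with fibre $\mathcal E_2$ and monodromy $e^{2\pi iq'}$, where $q'$ generates the circle action and vanishes at the node. So $Q_b=\mathcal E_2/(q')$. We do not use the Kostant complex or its Poincaré lemmas.

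### Method

As in [H], the Leray spectral sequence reduces the problem to single fibres. We filter $\mathcal J$ on a fibre by rates of vanishing. Each graded piece comes from a local system on a manifold glued from regular leaves. A developing map shows that the components of this manifold are of the form $\mathbb T^r\times\mathbb R^{n-r}$, and that the phases of their $r$ holonomies are uniformly independent. A division lemma then concentrates the cohomology in degree $n$. Division by "holonomy minus one" goes back to Rawnsley [R]; see also [So].

## 2. Local structure

In §§2–7 we fix a fibre $N$ and normalize $F(N)=0$. We write $\mathcal E=\mathcal E_n$, and $X_v=X_{\langle v,F\rangle}$ for $v\in\mathbb R^n$. The four blocks are:

| block | coordinates | integrals |
|---|---|---|
| regular | $(I,\phi)\in\mathbb R^2$ | $q=I$ |
| elliptic | $(x,\xi)\in\mathbb R^2$ | $q=(x^2+\xi^2)/2$ |
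| hyperbolic | $(x,\xi)\in\mathbb R^2$ | $q=x\xi$ |
| focus(-focus) | $(x,\xi)\in\mathbb C^2$ | $q+iq'=\bar x\xi$ |

On a product of blocks, let $q=(q_1,\dots,q_n)$ list all the integrals. Let $\lambda_0$ be the sum of the forms $I\,d\phi$ and $\frac12\operatorname{Re}(\bar\xi\,dx-\bar x\,d\xi)$. Then $\lambda_0(X_{q_j})=q_j$.

We use the following standard theorem.

**Normal form** (Eliasson [E], Miranda–Zung [MZ, Theorem 2.1]; see also [RWZ, Theorem 4.1]). *Each $p\in N$ is the centre of a chart, modelled on a product of blocks, in which $\omega=d\lambda_0$ and $\{F_i,q_j\}=0$. The same holds near a whole compact orbit, with $\phi$ ranging over a torus, modulo a finite group. This group acts trivially on $I$, by translations on $\phi$, and linearly and symplectically on $(x,\xi)$.*

In particular, $\lambda_0$ is defined near the whole compact orbit.

In such a chart,
$$dF=C\,dq\tag{2.1}$$
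for a smooth matrix $C$. To see this, let $f=F_i$. In a regular block, $f_\phi=0$. In the other three blocks the commutation relations read $aU=bW$, where $(a,b,U,W)$ is respectively
$$(x,\xi,f_\xi,f_x),\qquad(x,\xi,f_x,f_\xi),\qquad(\bar x,\xi,f_{\bar x},f_\xi).$$
We need a smooth $\kappa$ with $U=b\kappa$ and $W=a\kappa$. Taylor expansion along $a=b=0$ and Borel's theorem reduce this to the case where $U,W$ vanish to infinite order there. Then take $\kappa=(\bar bU+\bar aW)/(|a|^2+|b|^2)$.

Non-degeneracy says that $C(p)$ is invertible. Taking Lie derivatives of (2.1) gives $X_{q_j}C=0$.

A *box* $V$ at $p$ is a chart domain which is a product of sets $\{|I|,|\phi|<\epsilon\}$, elliptic discs, and sets $\{|x|,|\xi|<\epsilon\}$. We take $\epsilon<1$ so small that $C$ stays in a compact convex set of invertible matrices. We trivialize $L$ on $V$ with potential $\lambda_0$, so that $\mathcal J$ is defined by
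$$X_{q_j}s=iq_js.\tag{2.2}$$
A *corner* $c$ of $V$ is a subset obtained by choosing one open quadrant in each hyperbolic block. Its closure in $V$ is denoted $\bar c$.

**Lemma 2.1.** *On $\bar c$, the map $F$ is an injective function of $q$. On $V$ we have $|F|\asymp|q|$, and as $q\to0$,*
$$C=C(p)+o(1),\qquad F=C(p)q+o(|q|).$$
*In particular, $N\cap V=\{q=0\}$.*

*Proof.* The level sets of $q$ in $\bar c$ are connected finite unions of local orbits. So $F$ and $C$ are constant on them. The set $q(\bar c)$ is convex. Taking square roots in each block gives a continuous section of $q$ over it, which sends $0$ to $p$ and lifts segments to paths that are smooth off finitely many points. Integrating (2.1) along these paths gives $\Delta F=\bar C\,\Delta q$, where $\bar C$ is the average of $C$ on the path. All the assertions follow. ∎

Thus $N$ is a finite union of orbits, and the number of elliptic blocks is constant on $N$. The rows $v_j$ of $C(p)^{-1}$ are the *generators* of the box. They satisfy $X_{q_j}=X_{v_j}$ on $N\cap V$.

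Suppose $N$ has no elliptic blocks. A *sheet* of $V$ is a component $\Sigma$ of the regular part of $N\cap V$. It selects a half-axis in each hyperbolic block and a punctured disc in each focus block. Along $\Sigma$, the submersions $F$ and $q$ have the same local fibres. Hence
$$q_j=h_{\Sigma,j}\circ F,\qquad h_{\Sigma,j}\in\mathcal E,\qquad dh_{\Sigma,j}(0)=v_j.$$

The times $u_j$ conjugate to the $q_j$ near $\Sigma$ are:

- $\phi$ in a regular block;
- the *radial* time $\log|x|$ or $-\log|\xi|$ in a hyperbolic or focus block, according as $x\ne0$ or $\xi\ne0$ on $\Sigma$;
- in a focus block, also the *angular* time $\arg x$ or $\arg\xi$.

A box induces a box at each $p'\in N\cap V$: every block in which $p'$ is not the origin is replaced by regular blocks $(q_j,u_j-u_j(p'))$.

If $p$ has only regular and hyperbolic blocks, the germs of corners at $p$ do not depend on the box. Indeed, their complement is the union of the local orbits which are critical or accumulate at a critical point. For a corner $c$, choose a sheet $\Sigma\subset\bar c$. Let $\epsilon_j$ be the sign on $c$ of the hyperbolic integral $q_j$, and put
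$$T=T(c,\Sigma)=\{\epsilon_jh_{\Sigma,j}\}_{j\text{ hyperbolic}},\qquad U_T=\{h>0\text{ for all }h\in T\}.$$
By Lemma 2.1, $q_j=h_{\Sigma,j}\circ F$ on all of $\bar c$ near $N$. So $F$ maps neighbourhoods of $p$ in $c$ onto neighbourhoods of $0$ in $U_T$.

The next lemma extends local computations of [H] and [HM].

**Lemma 2.2.** *If $p$ has an elliptic or focus block, then $\mathcal J_p=0$. Otherwise $\mathcal J_p=\bigoplus_c\mathcal J_c$, summed over the corners at $p$. Here $\mathcal J_c$ consists of the sections equal to $f(F)e_c$ on $c$ and to $0$ elsewhere, where $f\in\mathcal E$ vanishes outside $U_T$ and*
$$e_c=\exp i\Big(\sum I_l\phi_l+\tfrac12\sum_{j\text{ hyperbolic}} q_j\log|x_j/\xi_j|\Big).$$

*Proof.* In the first case, some $X_{q_j}$ is $2\pi$-periodic and preserves all small boxes. By (2.2), $(e^{2\pi iq_j}-1)s=0$, so $s=0$.

In the second case, expand $s\sim\sum s_{ab}x_j^a\xi_j^b$ in a hyperbolic block. Equation (2.2) gives $(a-b)s_{ab}=is_{a-1,b-1}$, which forces all $s_{ab}=0$. So $s$ vanishes to infinite order on $x_j=\xi_j=0$.

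On $c$, the quotient $s/e_c$ is a function of $q$. It is found by evaluating $s$ at $\phi=0$, $|x_j|=|\xi_j|=|q_j|^{1/2}$. Each of its derivatives is therefore $O(\min_j|q_j|^k)$ for all $k$, the minimum being over the hyperbolic blocks. Hence it extends smoothly by zero.

Conversely, the derivatives of $e_c$ grow at most like powers of $1/\min_j|q_j|$. So each section described in the lemma is smooth, and it satisfies (2.2). ∎

If $N$ has elliptic blocks, it has no regular leaves and $\mathcal J|_N=0$. We exclude this case in §§5–6.

## 3. A division lemma

A *weight* is a germ at $0\in\mathbb R^n$ of a Lipschitz function $w$ with values in $[0,1]$. Let $\mathcal I(w)\subset\mathcal E$ be the ideal of germs which, on some fixed neighbourhood of $0$, are $O(w^k)$ for every $k$.

The derivatives of such a germ satisfy the same estimates. This follows from
$$|df(y)|\le \text{const}\cdot\big(r^{-1}\sup\nolimits_{B(y,r)}|f|+r\big)$$
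with $r$ a small multiple of a high power of $w(y)$. Conversely, a smooth function on $\{w>0\}$ satisfying all these estimates extends by zero to an element of $\mathcal I(w)$.

A smooth function on $\{w>0\}$ is *temperate* if each of its derivatives is $O(w^{-k})$ for some $k$. Temperate functions act on $\mathcal I(w)$ by multiplication.

We use Whitney partitions of unity [Hö, §1.4]. For $K\ge1$ and small $\epsilon$, there is a partition $(\psi_\nu)$ of $\{w>0\}$ of bounded multiplicity, with $\psi_\nu$ supported in a ball $B(y_\nu,r_\nu)$, where $r_\nu=\epsilon w(y_\nu)^K$ and $\partial^\alpha\psi_\nu=O(r_\nu^{-|\alpha|})$ uniformly in $\nu$.

We have
$$\mathcal I(\min(w,w'))=\mathcal I(w)\cap\mathcal I(w'),\qquad \mathcal I(\max(w,w'))=\mathcal I(w)+\mathcal I(w').\tag{3.1}$$
The first identity is clear. For the second, take a partition for $\max(w,w')$ and split $f=\sum\psi_\nu f$ according to which weight is larger at $y_\nu$.

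**Lemma 3.1.** *Let $w'\le w$ be weights. Let $A:\{w>0\}\to\mathbb R^r$ be temperate, and suppose that $dA$ has a uniformly bounded right inverse. Put $b_j=e^{iA_j}-1$ and $Y=\{b_1=\dots=b_r=0\}\subset\{w>0\}$. Then the Koszul cohomology of $b_1,\dots,b_r$ on $\mathcal I(w)/\mathcal I(w')$ vanishes in degrees below $r$. In degree $r$ it equals*
$$\mathcal I(w)|_Y\big/\mathcal I(w')|_Y,$$
*where restrictions are taken as germs at $0$.*

*Proof.* Let $Y_m=\{b_1=\dots=b_m=0\}$. We claim that
$$f\in\mathcal I(w),\quad f|_{Y_m}=0\quad\Longrightarrow\quad f\in(b_1,\dots,b_m)\mathcal I(w).\tag{3.2}$$

Given $y$ with $w(y)>0$, complete $A_1,\dots,A_m$ to a map $\Phi$ by adding orthonormal linear coordinates along the kernel of their differentials at $y$. Then $d\Phi(y)^{-1}$ is uniformly bounded. By the quantitative inverse function theorem, $\Phi$ has an inverse on a cube $D$ centred at $\Phi(y)$, whose side is a fixed small multiple of a fixed power of $w(y)$. On $\Phi^{-1}(D)$ we have $w\asymp w(y)$. Each derivative of $\Phi^{-1}$ is bounded by a constant times a power of $1/w(y)$.

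Choose a Whitney partition so fine that $\psi_\nu$ is supported in the preimage of the middle half of the cube for $y_\nu$. There are two cases.

- The cube misses $2\pi\mathbb Z^m\times\mathbb R^{n-m}$. Then some $|b_j|$ with $j\le m$ is bounded below on $\operatorname{supp}\psi_\nu$ by a fixed multiple of its side. Divide $f$ by this $b_j$.
- The cube meets one slice of $2\pi\mathbb Z^m\times\mathbb R^{n-m}$. Then $f$ vanishes on that slice. Apply Hadamard's integral formula in the cube.

In both cases $f=\sum_{j\le m} b_jf_{j\nu}$ near $\operatorname{supp}\psi_\nu$. Each derivative of $f_{j\nu}$ is $O(w(y_\nu)^k)$ for all $k$, uniformly in $\nu$. Thus $\sum_\nu\psi_\nu f_{j\nu}\in\mathcal I(w)$, which proves (3.2).

By (3.2), $\mathcal I(w)/(b_1,\dots,b_m)\mathcal I(w)=\mathcal I(w)|_{Y_m}$. Multiplication by $b_{m+1}$ is injective on this space, because its zero set is nowhere dense in $Y_m$. So the Koszul cohomology on $\mathcal I(w)$ is $\mathcal I(w)|_Y$, in degree $r$ only. The same holds for $w'$. The map $\mathcal I(w')|_Y\to\mathcal I(w)|_Y$ is injective, so the long exact sequence completes the proof. ∎

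## 4. A developing-map lemma

Let $\bar Z$ be a compact connected $n$-manifold with corners, with interior $Z$. Suppose we are given finitely many compact connected embedded hypersurfaces $a$, called *walls*, each with a vector $v_a\in\mathbb R^n$. The boundary hypersurfaces are among the walls; the other walls are *inner*.

Suppose that near each point there are coordinates $(\phi_l,z_a)$, with one $z_a$ defining each wall through the point, and a map
$$\tau=\sum_l\phi_lv_l+\sum_au_av_a,\qquad u_a=-1/z_a,\tag{4.1}$$
where the constant vectors $(v_l,v_a)$ form a basis of $\mathbb R^n$. On overlaps of these charts, assume that the functions $u_a$ differ by smooth functions and the maps $\tau$ by locally constant ones.

Then $\tau$ has a monodromy $P_0:H_1(Z;\mathbb R)\to\mathbb R^n$. Each inner wall is cooriented by $dz_a$, and so defines an intersection number $m_a:H_1(Z;\mathbb R)\to\mathbb R$.

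**Lemma 4.1.** *The manifold $Z$ is diffeomorphic to some $\mathbb T^r\times\mathbb R^{n-r}$. Moreover, there is $\delta>0$ with the following property. Suppose $|v'_a-v_a|\le\delta$ for all walls, and*
$$P=P_0+\sum_{a\text{ inner}}m_at_av'_a+\varepsilon,$$
*where $t_a\ge1/\delta$ and $\varepsilon:H_1(Z;\mathbb R)\to\mathbb R^n$ is linear of norm at most $\delta$. Then:*

1. *$P$ is injective.*
2. *The image of $P$ and the vectors $v'_a$ of the boundary walls together span $\mathbb R^n$.*

*Proof.* We smooth the inner poles of $d\tau$ to obtain a complete coframe with periods $P$. This resembles the desingularization of even-order poles in [GMW].

Using a partition of unity, choose a single function $u_a$ near each wall, differing from the local ones by smooth functions. Put $z_a=-1/u_a$. Then locally
$$d\tau=\sum v_l\,d\phi_l+\sum v_a(du_a+\kappa_a)$$
with smooth one-forms $\kappa_a$.

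Let $\rho$ be large. Choose a smooth $\mu>0$ on $\mathbb R$ such that $\mu=1$ on $[-\rho,\rho]$, $\mu\ge\rho^2/u^2$ elsewhere, and $\mu=2\rho^2/u^2$ for large $|u|$. Put $J=\int\mu$. Choose a smooth $\chi\ge0$ of integral $1$ supported in $(\rho,\rho+1)$. For an inner wall set
$$G_a=\mu v_a+\chi\cdot(t_av'_a-Jv_a),\qquad \mu_a=\mu+(t_a-J)\chi.$$
For a boundary wall set $\mu_a=1$, and let $G_a(u)$ interpolate convexly from $v_a$ on $|u|\le\rho$ to $v'_a$ on $|u|\ge\rho+1$. If $1/\delta\ge2J$, then in both cases $|G_a/\mu_a-v_a|\le2\delta$.

Represent $\varepsilon$ by a closed form $\eta=O(\delta)$ which is smooth on $\bar Z$. Define
$$\theta=d\tau+\sum_a\big(G_a(u_a)-v_a\big)\,du_a+\eta.$$
This form is closed. It is smooth on $Z$, since $\mu\,du_a=2\rho^2dz_a$ near an inner wall.

*Periods.* Off the walls, $\theta-\eta$ has the multivalued primitive $\tau+\sum_a\int_0^{u_a}(G_a-v_a)$. At a positive crossing of an inner wall, $u_a$ passes from $+\infty$ to $-\infty$. So this primitive drops by $\int_{\mathbb R}G_a=t_av'_a$. Hence $\theta$ has period map $P$.

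*Invertibility.* Near a given point of $\bar Z$, use the coframe consisting of the $d\phi_l$ and the forms $\beta_a=\mu_a\,du_a$. We have
$$dz_a=\frac{\beta_a}{\mu_au_a^2},\qquad \frac1{\mu_au_a^2}\le\max(z_a^2,\rho^{-2}).$$
In this coframe and the basis $(v_l,v_a)$, the matrix of $\theta$ is a bounded triangular matrix with unit diagonal, plus an error $O(\delta+\rho^{-2}+\max z_a^2)$. The constants do not depend on $\rho$ or the $t_a$.

Cover $\bar Z$ by finitely many sufficiently small neighbourhoods of this kind. Then take $\rho$ large, so that in particular each neighbourhood meets $\{|u_a|\ge\rho\}$ only for walls through its centre. Finally take $\delta$ small. The matrix of $\theta$ then has a bounded inverse everywhere.

*Conclusion.* The metric $|\theta|^2$ dominates a smooth metric on $\bar Z$, and it dominates a multiple of $du_a^2$ near each boundary wall. So it is complete. A primitive of $\theta$ is therefore an isometry from the universal cover of $Z$ onto $\mathbb R^n$. The deck group acts freely and discretely by the translations $P(\gamma)$. This proves the first assertion and (1).

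Suppose $y\ne0$ is orthogonal to all the vectors in (2). Then $\langle y,\theta\rangle$ is exact and smooth on $\bar Z$, so it has a bounded primitive. On the universal cover this primitive is a non-constant affine function, a contradiction. ∎

## 5. Filtering the sheaf on a fibre

Cover $N$ by finitely many boxes. In §§5–6 we use only these boxes and the boxes they induce. The substitution $(x,\xi)\mapsto(\xi,-x)$ reverses a radial generator. We use it to make the first non-zero coordinate of every radial generator positive.

Let $\mathcal H$ be the finite set of germs $\pm h_{\Sigma,j}$ with $j$ hyperbolic. We assume nothing about how their zero sets meet. Write $h_+=\max(h,0)$. For $S\subset\mathcal H$ put
$$w_S=\min\big(1,\min_{h\in S}h_+\big),\qquad w'_S=\max_{h\in\mathcal H\setminus S}w_{S\cup\{h\}},\qquad R_S=\mathcal I(w_S)/\mathcal I(w'_S).$$
Here $w_\emptyset=1$, and an empty maximum is $0$. The ideal $\mathcal I(w_S)$ consists of the germs vanishing outside $U_S=\{w_S>0\}$.

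List the subsets $S_1,S_2,\dots$ of $\mathcal H$ by non-increasing cardinality, and put $W_m=\max_{j\le m}w_{S_j}$. Let $\mathcal J_m\subset\mathcal J|_N$ be the subsheaf of germs $s$ with $|s|=O((W_m\circ F)^k)$ for all $k$. This is a finite increasing filtration from $0$ to $\mathcal J|_N$. For $S=S_m$ write $\operatorname{gr}_S\mathcal J=\mathcal J_m/\mathcal J_{m-1}$. The last quotient corresponds to $S=\emptyset$.

Let $T=T(c,\Sigma)$. By Lemma 2.2 and (3.1), the induced filtration of $\mathcal J_c\cong\mathcal I(w_T)$ has terms $\sum_{j\le m}\mathcal I(w_{T\cup S_j})$. All proper supersets of $S$ precede $S$, and no subset does. So (3.1) gives
$$\operatorname{gr}_S\mathcal J_c\cong\begin{cases}R_S&\text{if }T\subset S,\\0&\text{otherwise.}\end{cases}\tag{5.1}$$

Fix $S$ with $R_S\ne0$. Then $S$ contains no pair $\pm h$. Call a corner $c$ at a point without focus blocks *admissible* if $T(c,\Sigma)\subset S$. By (5.1), this means $\operatorname{gr}_S\mathcal J_c\neq0$. Therefore **admissibility depends on neither the box nor the sheet**.

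Let $Z_S$ be the set of pairs $(p,c)$ with $c$ admissible at $p$, and let $\nu:Z_S\to N$ be the projection. A regular point has a single corner, which is always admissible. In particular, $Z_\emptyset$ is the regular part $N_{\rm reg}$ of $N$.

**Lemma 5.1.** *$Z_S$ is a manifold with finitely many components. Each has a compactification as in §4, with $\tau=\sum u_jv_j$ in each box.*

*Proof. Charts.* Let $\Sigma$ be a sheet of a box $V$. Consider the hyperbolic blocks $j$ for which $\epsilon_jh_{\Sigma,j}\in S$ for some sign $\epsilon_j$. In each of them, the half-axis of $\Sigma$ bounds exactly one quadrant with $\epsilon_jq_j>0$. Replace that half-axis by the whole broken line bounding this quadrant. The chosen quadrants equip each point of the resulting set with an admissible corner. Call this subset of $Z_S$ the *cell* of $\Sigma$. The cells cover $\nu^{-1}(V)$.

At a point of the cell where all the broken lines are at their vertices, the corner is adjacent to every sheet $\Sigma'$ of the cell. Since admissibility is independent of the sheet, the cell of $\Sigma'$ contains the cell of $\Sigma$. By symmetry the two are equal. Two cells sharing a point share the sheets adjacent to its corner. So the cells partition $\nu^{-1}(V)$.

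A cell is a product of regular intervals, broken lines, open half-axes and punctured discs. As coordinates on it use the non-radial times, together with $z_j=-1/u_j$ for the radial times. A broken line becomes an interval containing $z_j=0$. To each half-axis add the endpoint $z_j=0$, and to each punctured disc add the circle $z_j=0$. The completed cell is a manifold with corners, proper over $N\cap V$.

*Transitions.* Passing to an induced box only replaces some non-zero $z_j$ by $u_j$ and translates coordinates. It remains to compare two boxes with the same centre $p$.

The generators of the singular blocks span $\{v:X_v(p)=0\}$. For $v=\sum a_jv_j$ in this space, the non-zero eigenvalues of the linearization of $X_v$ are $\pm a_j$ for hyperbolic blocks and $\pm a_j\pm ia_{j+1}$ for focus blocks. So the two boxes have the same radial generators up to order, and the same angular generators up to order and sign.

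On $N_{\rm reg}$ the form $\sum v_j\,du_j$ is intrinsic, since its value on $X_v$ is $v$. Denote the coordinates of the second box by tildes. On each sheet, it follows that the new non-radial times are affine functions of the old ones. It also follows that the radial times satisfy
$$\tilde u_j=u_j+k_j(\phi),$$
with $k_j$ affine. The linear parts of these functions do not depend on the sheet.

Their constant terms agree on all sheets of a cell. It suffices to check this across a point of corank one, say in block $j$. The times other than $u_j,\tilde u_j$ are continuous there. The $x_j$- and $\xi_j$-axes through the point are the unstable and stable curves of $X_{v_j}$ in $N$. The coordinate change is symplectic, so it rescales their tangent vectors by reciprocal factors $\kappa$ and $\kappa^{-1}$. Hence $\tilde u_j-u_j$ tends to $\log|\kappa|$ along both axes, as required.

Thus $\tau$ changes by a constant, and $\tilde z_j=z_j/(1-k_jz_j)$ is smooth. The completed cells therefore glue to a manifold with corners. Over each box this manifold is a finite disjoint union of completed cells, so it is Hausdorff and compact.

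The walls are formed by the sets $z_j=0$. The generator is constant along a wall, and the generators of a box are distinct. So the walls are embedded. ∎

**Lemma 5.2.** *There is a local system $\mathcal R_S$ on $Z_S$, with fibre $R_S$, such that*
$$H^k(N;\operatorname{gr}_S\mathcal J)\cong H^k_c(Z_S;\mathcal R_S).$$

*Proof.* Assign to $(p,c)$ the module $\operatorname{gr}_S\mathcal J_c$. For nearby $(p',c')$, restriction $\mathcal J_c\to\mathcal J_{c'}$ multiplies the coefficient $f$ by $e_c/e_{c'}$. By the formula for $e_c$, this ratio is a function of $F$ of the form $\exp i(g+\sum\pm\frac12h\log h)$, with $g$ real and smooth and each $h\in S$. It is temperate and has modulus one, so it acts invertibly on $R_S$. This defines the local system.

Send a section of $\mathcal J_m$ to the classes of its components in the admissible corners. Locally, the component in $c$ gives a section supported on the cell through $(p,c)$, and this cell is proper over a neighbourhood of $p$. We obtain a morphism $\operatorname{gr}_S\mathcal J\to\nu_!\mathcal R_S$, where $\nu_!$ is direct image with proper supports. It is bijective on stalks by Lemma 2.2 and (5.1). Since $\nu$ has finite fibres, $\nu_!$ is exact, and the lemma follows. ∎

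## 6. The cohomology of a fibre

Let $Z\cong\mathbb T^r\times\mathbb R^{n-r}$ be a component of $Z_S$. We first compute the monodromy of $\mathcal R_S$ on $Z$.

Near a regular point, two unit sections of $\mathcal J$ differ by a factor $e^{ig(F)}$, with $g$ real and smooth. For such a section $e$, write $\nabla e=i\langle\tau_e,dF\rangle e$. Multiplying $e$ by $e^{ig(F)}$ adds $dg(0)$ to $\tau_e|_N$. The regular model $e=\exp(i\sum I_l\phi_l)$ shows that $\tau_e|_N$ is a branch of $\tau$ up to a constant.

At a point of corank one, with hyperbolic integral $q=x\xi$, use on the two sides the sections
$$e^+=\exp i\Big(\sum I_l\phi_l+q\big(\log|x|-\tfrac12\big)\Big),\qquad e^-=\exp i\Big(\sum I_l\phi_l+q\big(\tfrac12-\log|\xi|\big)\Big).$$
Direct differentiation shows that both $\tau_{e^\pm}|_N$ equal the map $\tau$ of this box. On a corner,
$$e^-=e^{iq(1-\log|q|)}e^+.$$
A positive crossing of the wall goes from the side of $e^-$ to the side of $e^+$.

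Let $\gamma$ be a loop crossing the walls transversally at points of corank one. By the above, its monodromy is multiplication by $e^{iA_\gamma}$, where
$$A_\gamma=g_\gamma+\sum_{\text{crossings}}\pm h\,(1-\log|h|),\qquad dg_\gamma(0)=P_0(\gamma).\tag{6.1}$$
Here the sign is that of the crossing, $q=h\circ F$ on its corner, and $g_\gamma$ is the sum of the smooth phase changes between crossings. Either $h$ or $-h$ belongs to $S$, so $A_\gamma$ is temperate on $U_S$.

For each inner wall $a$, choose one of the germs $h$ occurring along it and call it $h_a$. Then $dh_a(0)=v_a$. Every other germ $h$ occurring along $a$ satisfies
$$h=h_a+O(h_a^2),\qquad dh=dh_a+O(|h_a|)\qquad\text{on }U_S.\tag{6.2}$$

To prove (6.2), it suffices by connectedness of $a$ to consider two changes.

- *A change of sheet within a cell.* Both sheets are adjacent to a common admissible corner, so the two germs agree on $U_S$.
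- *A change of box at a point of corank one.* Both germs vanish exactly on the image of the local critical set. At the image of a critical point $p'$, each has differential equal to the unique vector $v$ near $v_a$ for which $X_v$ vanishes at $p'$ with non-zero eigenvalues $\pm1$. So the germs agree to first order along their common zero set.

Combining (6.1) and (6.2), as $y\to0$ in $U_S$ we obtain
$$dA_\gamma(y)=P_0(\gamma)-\sum_am_a(\gamma)\log|h_a(y)|\,dh_a(y)+o(1),\tag{6.3}$$
$$A_\gamma(y)=g_\gamma(0)+\langle P_0(\gamma),y\rangle+\sum_am_a(\gamma)\,h_a(y)\big(1-\log|h_a(y)|\big)+o(|y|).\tag{6.4}$$

Choose a basis $\gamma_1,\dots,\gamma_r$ of $\pi_1(Z)$, write $A_j=A_{\gamma_j}$, and put
$$Y_Z=\{y\in U_S:\ A_j(y)\in2\pi\mathbb Z\text{ for all }j\}.$$

**Theorem 6.1.** *$H^k(N;\mathcal J)=0$ for $k\ne n$. The $\mathcal E$-module $H^n(N;\mathcal J)$ has a finite filtration, indexed by the subsets $S\subset\mathcal H$ with $R_S\ne0$, whose quotients are*
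$$\bigoplus_{Z\in\pi_0(Z_S)}\mathcal I(w_S)|_{Y_Z}\Big/\mathcal I(w'_S)|_{Y_Z}.\tag{6.5}$$

*Proof.* Apply Lemma 4.1(1) to (6.3), with $t_a=-\log|h_a(y)|$ and $v'_a=dh_a(y)$ on the inner walls. For small $y\in U_S$, the linear map $\gamma_j\mapsto dA_j(y)$ is injective, and it stays injective under every perturbation of norm at most $\delta/2$. Its least singular value is therefore bounded below. So $A=(A_1,\dots,A_r)$ satisfies the hypotheses of Lemma 3.1.

Since $Z\cong\mathbb T^r\times\mathbb R^{n-r}$, the group $H^k_c(Z;\mathcal R_S)$ is the Koszul cohomology of the elements $e^{iA_j}-1$ on $R_S$, in degree $k-(n-r)$. By Lemmas 3.1 and 5.2, $\operatorname{gr}_S\mathcal J$ has cohomology only in degree $n$, where it equals (6.5). The long exact sequences of the filtration finish the proof. ∎

Without focus blocks, most of these quotients vanish. Write $\tilde w_S=\min(w_S,|y|)$.

**Lemma 6.2.** *If $N$ has no focus blocks, then $\mathcal I(\tilde w_S)|_{Y_Z}\subset\mathcal I(w'_S)|_{Y_Z}$.*

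*Proof.* Let $y\in Y_Z$ be small and non-zero. Since $A_j(y)\in2\pi\mathbb Z$ and $A_j\to g_{\gamma_j}(0)$ at the origin, we have $A_j(y)=g_{\gamma_j}(0)$. For the inner walls put
$$t_a=1-\log|h_a(y)|,\qquad v'_a=\int_0^1dh_a(sy)\,ds,$$
so that $\langle v'_a,y\rangle=h_a(y)$. Let $\varepsilon(\gamma_j)$ be the remainder in (6.4) multiplied by $y/|y|^2$; this is $o(1)$. Then (6.4) says that $y$ is orthogonal to the image of the corresponding map $P$.

Some boundary wall must satisfy $|\langle v_a,y\rangle|>\delta|y|$. Otherwise, projecting all the boundary vectors $v_a$ to $y^\perp$ would contradict Lemma 4.1(2).

As there are no focus blocks, this wall comes from a hyperbolic half-axis. So $v_a=dh(0)$ for a germ $h$ with $\pm h\in\mathcal H\setminus S$, and $|h(y)|\ge\delta|y|/2$. It follows that $w'_S\ge\kappa\tilde w_S$ on $Y_Z$ near $0$, for some $0<\kappa\le1$.

Put $w''=(\kappa\tilde w_S-w'_S)_+$. Then $\max(w'_S,w'')\ge\kappa\tilde w_S/2$, so (3.1) gives $\mathcal I(\tilde w_S)\subset\mathcal I(w'_S)+\mathcal I(w'')$. Elements of $\mathcal I(w'')$ vanish on $Y_Z$. ∎

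## 7. Bohr–Sommerfeld leaves are isolated

In this section $N$ is any fibre, possibly with elliptic blocks.

**Lemma 7.1.** *Near $N$ there is a primitive $\lambda$ of $\omega$ which vanishes along the orbits in $N$ and satisfies*
$$\Lambda:=\sum_iF_i\,\lambda(X_{F_i})\ge\tfrac12|F|^2.$$

*Proof.* Cover $N$ by disjoint normal-form neighbourhoods of its compact orbits, and by finitely many boxes whose closures miss those orbits. Let $\lambda_\alpha$ be their standard primitives. By Lemma 2.1,
$$\lambda_\alpha(X_{F_i})=(Cq)_i=F_i+o(|F|).\tag{7.1}$$
Along $N$, on each overlap, $\lambda_\beta-\lambda_\alpha=dg_{\beta\alpha}$ for a unique germ $g_{\beta\alpha}$ vanishing on $N$. Indeed, a local primitive is constant on the local orbits in $N$, and hence locally constant on $N$.

*Each $g=g_{\beta\alpha}$ is locally $O(|F|)$.* Work in a box. By (7.1), $X_{q_j}g=O(|q|)$. For elliptic $j$, this forces the first derivatives of $g$ in the elliptic variables to vanish on $N$. By Taylor's formula in those variables, it suffices to show that a smooth function $f$ of the other variables which vanishes on $N$ is $O(|q|)$.

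For a regular block put $\Pi f=f|_{I=0}$. For a hyperbolic or focus block put
$$\Pi f=f|_{x=0}+f|_{\xi=0}-f|_{x=\xi=0}.$$
Then $f-\Pi f$ is $O(|I|)$ or $O(|x||\xi|)$ respectively, hence $O(|q|)$. The product of all the operators $\Pi$ kills $f$. Telescoping proves the claim.

*Patching.* For a partition of unity $(\psi_\beta)$, the forms $\lambda_\alpha+d\sum_\beta\psi_\beta g_{\beta\alpha}$ agree near $N$. They define a primitive
$$\lambda=\sum_\beta\psi_\beta\lambda_\beta+\sum_\beta g_{\beta\alpha}\,d\psi_\beta$$
which vanishes along the orbits in $N$. It satisfies $\Lambda=O(|F|^2)$ near $N$. By (7.1), it also satisfies $\Lambda\ge\frac34|F|^2$ on an open set $\Omega$ containing the compact orbits of $N$.

*Averaging.* Let $\varphi_v$ be the time-one flow of $X_v$. The proportion of $v\in[-t,t]^n$ with $\varphi_v(p)\notin\Omega$ tends to zero as $t\to\infty$, uniformly in $p\in N$. Otherwise a weak limit would be an invariant probability measure on $N$ giving positive mass to $N\setminus\Omega$. This is impossible, since $N$ has finitely many orbits and a non-compact orbit carries no non-zero finite invariant measure.

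For a fixed large $t$, this proportion remains small for $p$ near $N$, by upper semicontinuity. Replace $\lambda$ by the average of $\varphi_v^*\lambda$ over $[-t,t]^n$. This replaces $\Lambda$ by its average, which is at least $\frac12|F|^2$. ∎

**Proposition 7.2.** *No fibre sufficiently near $N$, other than $N$ itself, contains a Bohr–Sommerfeld regular leaf.*

*Proof.* Take $\lambda$ from Lemma 7.1. The connection $\nabla+i\lambda$ is flat near $N$. Cover $N$ by finitely many boxes $V_\alpha$, each relatively compact in a larger box carrying a unit frame $s_\alpha$ which is parallel for this connection. The transition functions take only finitely many values on the sets $V_\alpha\cap V_\beta$.

Suppose $\ell$ is a Bohr–Sommerfeld regular leaf near $N$, with $F(\ell)=y\ne0$. Let $e$ be a unit section on $\ell$ with $\nabla e=0$. Call the components of the sets $\ell\cap V_\alpha$ *plaques*. By Lemma 2.1, $y$ determines at most one value of $q$ on each closed corner. So the number of plaques is bounded independently of $y$.

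Any two points of a plaque are joined in it by successive flows of the $X_{q_j}$, for times $t_j$. Along this path $\int\lambda_0=\sum q_jt_j$. The non-radial times can be taken bounded. A radial time with $q_j\ne0$ is $O(1+|\log|q_j||)$. Also, $\lambda-\lambda_0$ has a primitive on the box which vanishes on $N$. Hence $\int\lambda=o(1)$ along these paths, uniformly as $y\to0$.

On each plaque $D$ we may therefore write $e=e^{i\sigma_D}s_\alpha$, where $\sigma_D$ is real, $d\sigma_D=\lambda|_D$, and $\sigma_D$ has oscillation $o(1)$.

On $D\cap D'$, the difference $\sigma_D-\sigma_{D'}$ takes values in a fixed set which is finite modulo $2\pi$. For small $y$ it is therefore constant. Consider the sum of these constants around a simple cycle in the intersection graph of the plaques. The cycle has bounded length. So the sum is $o(1)$, and it again lies in a fixed set which is finite modulo $2\pi$. Hence it is zero.

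After adding constants, the $\sigma_D$ thus glue to a bounded function $\sigma$ on $\ell$ with $d\sigma=\lambda|_\ell$. But $X_y$ is complete on $\ell$, and $X_y\sigma=\Lambda\ge|y|^2/2$. This is a contradiction. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Part 1 follows from Proposition 7.2 and the finiteness of the number of orbits in a fibre.

For parts 3 and 4, let $N=\pi^{-1}(b)$. If $N$ has elliptic blocks, all the spaces involved are zero. Otherwise the components of $Z_\emptyset$ are the regular leaves $\ell$ in $N$. They have no inner walls, so the corresponding map $A$ is a smooth submersion at $0$. Its zero-holonomy set $Y_\ell$ is the germ of a submanifold of dimension $d(\ell)$ if $\ell\in BS(b)$, and is empty near $0$ otherwise. Lemma 3.1, with $w=1$ and $w'=0$, gives
$$H^n_c(N_{\rm reg};\mathcal J)=\bigoplus_{\ell\in BS(b)}\mathcal E|_{Y_\ell}\cong\bigoplus_{\ell\in BS(b)}\mathcal E_{d(\ell)}.$$

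The complement of $N_{\rm reg}$ in $N$ is a finite union of orbits of dimension less than $n$, so it has no cohomology in degree $n$. Hence $H^n_c(N_{\rm reg};\mathcal J)\to Q_b$ is onto. This is the first map.

By Theorem 6.1, $Q_b$ surjects onto its last graded piece
$$\bigoplus_{\ell\in BS(b)}\mathcal E|_{Y_\ell}\big/\mathcal I(w'_\emptyset)|_{Y_\ell},\tag{8.1}$$
and the composite with the first map is the quotient map. Since $w'_\emptyset=O(|y|)$, the elements of $\mathcal I(w'_\emptyset)$ have zero Taylor series. Taylor expansion on $Y_\ell$ therefore defines the second map. It is onto by Borel's theorem. This proves part 3.

If there are no hyperbolic blocks, then $\mathcal H=\emptyset$ and $w'_\emptyset=0$. So the first map is bijective.

Suppose there are no focus blocks. For $S\ne\emptyset$ we have $\tilde w_S\asymp w_S$, so Lemma 6.2 shows that (6.5) vanishes. Thus $Q_b$ equals (8.1). For $S=\emptyset$, the same lemma shows that $\mathcal I(w'_\emptyset)|_{Y_\ell}$ consists of all germs on $Y_\ell$ with zero Taylor series. So the second map is bijective. This proves part 4.

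Finally, $\pi$ is proper, so $(R^k\pi_*\mathcal J)_b=H^k(\pi^{-1}(b);\mathcal J)$ by proper base change [I, III.6.2]. By Lemma 2.2 and Theorem 6.1, this vanishes for $k\ne n$. By parts 1 and 3, $R^n\pi_*\mathcal J$ is supported on the closed discrete set $B_{BS}$. The Leray spectral sequence gives part 2. ∎

**Proof of Corollary B.** Part 1 follows from Theorem A, because a compact regular leaf is a whole non-singular fibre.

For part 2, let $\Sigma$ be a sheet at a rank-zero point without elliptic blocks, and let $\ell$ be the regular leaf containing it. If $\varphi_v$ is the identity on $\ell$, the linear model shows that $v$ is a $2\pi\mathbb Z$-combination of the angular generators. Hence $\pi_1(\Sigma)\to\pi_1(\ell)$ is onto. Since $\lambda_0$ vanishes on $\Sigma$, the non-compact leaf $\ell$ is Bohr–Sommerfeld.

This also proves part 4. The regular part of a focus-focus fibre with $s$ nodes consists of $s$ cylinders, each adjacent to a node.

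For part 3 we use Zung's result [Z, Proposition 3.5]. Suppose an orbit $\mathbb T^r\times\mathbb R^d$ has $k_e$ elliptic and $k_f$ focus blocks. Then $k_e$ and $k_f+r$ depend only on the fibre containing the orbit. In our case both are zero. So the fibre has no focus blocks, and each regular leaf is a copy of $\mathbb R^n$, hence Bohr–Sommerfeld. It remains to count these leaves.

Cover the fibre by finitely many boxes, with exactly one centred at each rank-zero point. Choose $v$ outside all hyperplanes spanned by $n-1$ generators of one of these boxes. Inside a leaf $\ell\cong\mathbb R^n$, a sheet at a rank-zero point is a translate of an open cone spanned by vectors $\pm v_j$. Every other sheet lies within bounded distance of one of the excluded hyperplanes.

A ray in $\ell$ with direction $v$ therefore eventually lies in a sheet whose cone contains $v$. There is only one such sheet in $\ell$. Indeed, the ray would eventually lie in any two of them, and it would converge in $M$ to the centres of both boxes. Each rank-zero point has exactly $2^n$ sheets whose cone contains $v$. So there are $2^ns$ regular leaves, and Theorem A(4) completes the proof. ∎

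## References

[E] L. H. Eliasson, *Hamiltonian systems with Poisson commuting integrals*, thesis, Stockholm, 1984; and Comment. Math. Helv. 65 (1990), 4–35.

[GMW] V. Guillemin, E. Miranda, J. Weitsman, *Desingularizing $b^m$-symplectic structures*, Int. Math. Res. Not. (2019).

[H] M. Hamilton, *Locally toric manifolds and singular Bohr–Sommerfeld leaves*, Mem. Amer. Math. Soc. 207 (2010); arXiv:0709.4058.

[HM] M. Hamilton, E. Miranda, *Geometric quantization of integrable systems with hyperbolic singularities*, Ann. Inst. Fourier 60 (2010), 51–85.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[I] B. Iversen, *Cohomology of Sheaves*, Springer, 1986.

[MM] P. Mir, E. Miranda, *Geometric quantization via cotangent models*, arXiv:2102.02699.

[MP] E. Miranda, F. Presas, *Geometric quantization of real polarizations via sheaves*, arXiv:1301.2551.

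[MPS] E. Miranda, F. Presas, R. Solha, *Geometric quantization of semitoric systems and almost toric manifolds*, arXiv:1705.06572.

[MS] E. Miranda, R. Solha, *A Poincaré lemma in geometric quantisation*, arXiv:1307.3275.

[MZ] E. Miranda, N. T. Zung, *Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems*, Ann. Sci. École Norm. Sup. 37 (2004), 819–839.

[R] J. Rawnsley, *On the cohomology groups of a polarisation and diagonal quantisation*, Trans. Amer. Math. Soc. 230 (1977), 235–255.

[RWZ] T. Ratiu, C. Wacheux, N. T. Zung, *Convexity of singular affine structures and toric-focus integrable Hamiltonian systems*, arXiv:1706.01093.

[Sn] J. Śniatycki, *On cohomology groups appearing in geometric quantization*, Lecture Notes in Math. 570, Springer, 1977.

[So] R. Solha, *Circle actions and geometric quantisation*, arXiv:1301.1220.

[Z] N. T. Zung, *Symplectic topology of integrable Hamiltonian systems, I: Arnold–Liouville with singularities*, Compositio Math. 101 (1996), 179–215.
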